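\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ext}{\operatorname{ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A density gap for i.i.d.\ sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an i.i.d.~abelian sandpile on $\zed^d$, $d\geq 2$, whose mean height is sufficiently close to $2d-1$ stabilizes only if it is already stable. For $d=2$ this answers a question of Hough, Jerison and Levine. We also show that the critical density of the Poisson sandpile on $\zed^2$ lies between $2.005$ and $9/4$. The proofs use a multiscale analysis of the points at which an odometer has a supporting plane of non-integer slope, and an entropy estimate in the sandpile group.
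\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stabilization of i.i.d.~sandpiles}
Let $d\geq 2$. A \emph{sandpile} assigns a height $\sigma(x)\in\zed_{\geq 0}$ to each site of $\zed^d$. A site of height at least $2d$ may \emph{topple}, sending one grain along each incident edge, and a sandpile with no such site is \emph{stable}. The sandpile \emph{stabilizes} if it can be made stable with finitely many topplings per site; otherwise it \emph{explodes}. When the heights are i.i.d., one of these alternatives holds almost surely. Throughout, $X$ and $X'$ denote independent copies of $\sigma(0)$.

An i.i.d.~sandpile stabilizes if $\E[X]<d$ and explodes if $\E[X]>2d-1$ \cite{FR05,FMR09}. Hough, Jerison and Levine \cite[Theorem 1]{HJL19} improved the second statement in the plane. They showed that stabilization on $\zed^2$ forces
\begin{equation}\label{HJL_bound}
\E[X]\leq 3-\min\left(c,\;c'\,\E\big[|X-X'|^{2/3}\big]\right)
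\end{equation}
for absolute constants $c,c'>0$. This bound degenerates when the law is nearly constant. They asked whether, for some fixed $\epsilon>0$, a mean above $3-\epsilon$ rules out stabilization for every law that is not supported on stable heights. Our main theorem gives a positive answer in every dimension.

\begin{theorem}\label{gap_theorem}
For each $d\geq 2$ there is $\epsilon_d>0$ such that an i.i.d.~sandpile on $\zed^d$ with
\[
\E[X]>2d-1-\epsilon_d
\]
stabilizes almost surely if and only if $\Prob(X\geq 2d)=0$.
\end{theorem}

Two kinds of law escape \eqref{HJL_bound}. The first keeps much of its mass in rare, tall piles. For instance, if $X=k$ with probability $\rho/k$ and $X=0$ otherwise, then $\E[X]=\rho$, while $\E[|X-X'|^{2/3}]\to0$ as $k\to\infty$. We treat such laws by raising the exponent from $2/3$ to $1$.

\begin{theorem}\label{linear_theorem}
For each $d\geq2$ there is $c_d>0$ such that every almost surely stabilizing i.i.d.~sandpile on $\zed^d$ satisfies
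\[
\E[X]\leq 2d-1-c_d\,\E\big[|X-X'|\big].
\]
\end{theorem}

Laws supported on $\{2d-2,2d-1\}$ show that this is sharp up to the value of $c_d$.

\subsection{Explosion on polluted backgrounds}
The second kind of law has almost all of its weight at $2d-1$, with a small density of low sites and a far smaller density of unstable ones. When there are no sites of height less than $d$, explosion follows from bootstrap percolation, as in the work of Fey, Levine and Peres \cite{FLP10}. We show that the conclusion survives a positive density of such sites, however rare the unstable sites may be.

\begin{theorem}\label{polluted_theorem}
For each $d\geq2$ and $0<s\leq 1$ there is $q=q(d,s)>0$ such that any i.i.d.~sandpile on $\zed^d$ with
\[
\Prob(X\geq 2d-1)\geq s,\qquad \Prob(X<d)\leq q,\qquad \Prob(X\geq 2d)>0
\]
explodes almost surely. For $d=2$ one may take $q=cs^{C}$ with absolute constants $c,C>0$.
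\end{theorem}

Since a mean below $d$ implies stabilization, the event $\{X<d\}$ cannot be replaced by $\{X<d-1\}$, and $q$ must tend to zero with $s$.

\subsection{The Poisson sandpile}
Let $\rho_c$ be the supremum of those $\rho$ for which the i.i.d.~Poisson sandpile of mean $\rho$ on $\zed^2$ stabilizes. The results quoted above give $2\leq\rho_c<3$, and we know of no better rigorous bounds. Simulations indicate that $\rho_c\approx 2.1253$ \cite{FLW10}.

\begin{theorem}\label{poisson_theorem}
The i.i.d.~Poisson sandpile of mean $\rho$ on $\zed^2$ almost surely stabilizes if $\rho\leq 2.005$ and almost surely explodes if $\rho\geq 9/4$.
\end{theorem}

The strongest form of Theorem \ref{gap_theorem} compatible with the bounds of \cite{FR05} would have $\epsilon_2=1$. The first half of Theorem \ref{poisson_theorem} shows that this is false. We do not determine the largest admissible $\epsilon_d$, and the value produced by our proof is very small.

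\subsection{Discussion of method}
Theorem \ref{linear_theorem} follows the characteristic function argument of \cite{HJL19}, which pairs the sandpile with a function that is harmonic modulo $1$. There the function is a third derivative of the Green's function, chosen to be summable. We use a second derivative. It is not summable, but convolution with it is bounded on $\ell^2$, and its slower decay gives the better exponent.

The main new argument is the proof of Theorem \ref{polluted_theorem}. If $\sigma$ stabilizes, its odometer $u$ is integer-valued, and the sum of the second differences of $u$ is at most $2d-1-\sigma$. Suppose that a plane touches $u$ from below at $x$, and that some coordinate of its slope is not an integer. Then the second difference in that direction is at least $1$, so $\sigma(x)\leq 2d-2$. We call $x$ a contact point.

Contact points cannot be isolated. Tilting the plane in a different coordinate direction preserves the non-integer coordinate of the slope, and it forces the point of contact to move, because the second differences there are bounded. Thus one contact point on a large scale produces many well-separated contact points on a smaller scale. By independence, if contact is unlikely at one scale then it is unlikely along a sequence of larger scales. On the other hand, touching $u$ from below with a rounded cone, whose tip lies in a large box of unstable sites, always produces a contact point. This contradiction proves explosion.

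For Theorem \ref{poisson_theorem} we show that the class of a Poisson configuration in the sandpile group of a large box has nearly maximal entropy. Stable configurations of density $9/4$ are too few to carry this entropy, and so are recurrent configurations of density at most $2.005$.

\subsection{Historical review}
The model originates with Bak, Tang and Wiesenfeld \cite{BTW87}, and its abelian structure with Dhar \cite{D90}. Stabilization of random infinite configurations was studied in \cite{MQ05,FR05,FMR09}. For the divisible sandpile with nonconstant i.i.d.~masses, the outcome depends only on the mean \cite{LMPU16}; see \cite{BP26} for recent quantitative results. The closest predecessors of the present work are \cite{HJL19} and \cite{FLP10}. The shape of the explosions found in \cite{FLP10} is studied in \cite{B21b}. The word `polluted' is borrowed from the analogous problem in bootstrap percolation \cite{GM97}. Recent work on adding finitely many grains to an infinite planar sandpile includes \cite{B26}, for the stationary state, and \cite{L26}, for periodic backgrounds.

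Touching an odometer with smooth test functions is the viewpoint of Pegden and Smart \cite{PS13}. Counting contact points by the range of slopes that they support is the idea behind the Alexandrov--Bakelman--Pucci estimate. It was used for stochastic homogenization by Armstrong and Smart \cite{AS14}, and for random sandpiles by Bou-Rabee \cite{B21a}. Our recursion between scales is of the kind familiar in percolation theory.

Entropy was used to compare sandpiles with functions harmonic modulo $1$ by Schmidt and Verbitskiy \cite{SV09}. On finite graphs, Levine \cite{L15} used equidistribution in the sandpile group to relate the threshold density to the stationary density.

\subsection*{Organization}
Section \ref{background_section} sets up notation and recalls the facts that we need about odometers and the Green's function. Theorem \ref{linear_theorem} is proved in Section \ref{concentration_section} and Theorem \ref{polluted_theorem} in Section \ref{contact_section}. Section \ref{gap_section} combines them to obtain Theorem \ref{gap_theorem}. Section \ref{poisson_section}, which depends only on Section \ref{background_section}, treats the Poisson sandpile.

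\section{Notation and conventions}\label{background_section}
We write $A\ll B$ or $B\gg A$ if $|A|\leq CB$ for a constant $C$ depending only on $d$. The Euclidean norm is $|\cdot|$, and $\|t\|_{\bR/\zed}$ is the distance from $t$ to $\zed$. Let
\[
Q_r(x)=\{y\in\zed^d:\|y-x\|_\infty\leq r\},\qquad Q_r=Q_r(0).
\]
With $e_1,\dots,e_d$ the coordinate vectors, the second differences and the graph Laplacian are
\[
\partial_i^2f(x)=f(x+e_i)+f(x-e_i)-2f(x),\qquad \Delta=-\sum_{i=1}^d\partial_i^2.
\]
The \emph{deficit} of a sandpile is $\eta=2d-1-\sigma$. Note that $\eta\leq 2d-1$. The characteristic function of the height is $\varphi(t)=\E[e^{2\pi i tX}]$.

\subsection{Odometers}
The following facts are standard; see \cite{FMR09}. Topple unstable sites of a finite set $\Lambda$ until none remain, and let $u_\Lambda(x)$ count the topplings at $x$. The function $u_\Lambda$ is increasing in both $\Lambda$ and $\sigma$. Its limit as $\Lambda\uparrow\zed^d$ is the \emph{odometer} $u$. If $\sigma$ explodes then $u\equiv\infty$. If $\sigma$ stabilizes then $u$ is finite and $\sigma^\infty=\sigma-\Delta u$ is stable, so that
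\begin{equation}\label{supersolution}
\sum_{i=1}^d\partial_i^2u(x)\leq\eta(x)
\end{equation}
for all $x$. Any function $u:\zed^d\to\zed$ which satisfies \eqref{supersolution} for all $x\in S$ will be called a \emph{supersolution on $S$}.

\begin{lemma}[\cite{FMR09}, Lemma 2.10]\label{conservation}
If an i.i.d.~sandpile stabilizes almost surely, then $\E[\sigma^\infty(0)]=\E[X]$.
\end{lemma}

Write $u_n=u_{Q_n}$, and let $\sigma_n$ be the restriction of $\sigma-\Delta u_n$ to $Q_n$.

\begin{lemma}\label{box_lemma}
Let $\sigma$ be an i.i.d.~sandpile, and let $n\to\infty$.
\begin{enumerate}
\item If $\sigma$ stabilizes a.s., then $\E\big[\sum_{x\in Q_n}\sigma_n(x)\big]=(\E[X]+o(1))|Q_n|$.
\item If $\sigma$ explodes a.s., then $\E[\#\{x\in Q_n:u_n(x)=0\}]=o(|Q_n|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q_r(x)\subset Q_n$. In the first case, monotonicity and translation invariance give $\Prob(u_n(x)\neq u(x))\leq\Prob(u_r(0)\neq u(0))$, which tends to $0$ as $r\to\infty$. Hence $\sigma_n$ and $\sigma^\infty$ differ at $o(|Q_n|)$ sites in expectation. Both take values in $[0,2d-1]$, so the claim follows from Lemma \ref{conservation}. In the second case, $\Prob(u_n(x)=0)\leq\Prob(u_r(0)=0)\to0$.
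\end{proof}

\subsection{The Green's function}
Let $G$ be the Green's function of $\zed^d$, normalized by $\Delta G=\delta_0$; for $d=2$ it is $-\frac14$ times the potential kernel. Set $\xi=\partial_1^2G$. There is $b_d>0$ such that
\begin{equation}\label{xi_asymptotic}
\xi(x)=b_d\,\frac{d\,x_1^2-|x|^2}{|x|^{d+2}}+O\left(|x|^{-d-1}\right),\qquad x\neq0.
\end{equation}
See \cite[Section 3]{HJL19} for $d=2$ and \cite[Theorem 1.5.5]{L91} for $d\geq3$. In particular $\xi\in\ell^2(\zed^d)$. Since $\Delta\xi=\partial_1^2\delta_0$, its Fourier transform is
\[
\hat\xi(t)=-\frac{1-\cos2\pi t_1}{\sum_i(1-\cos2\pi t_i)},
\]
which has modulus at most $1$. Thus every finitely supported $f$ satisfies
\begin{equation}\label{xi_properties}
\xi*\Delta f=\partial_1^2f,\qquad \|\xi*f\|_2\leq\|f\|_2.
\end{equation}

\section{Concentration of the height distribution}\label{concentration_section}

The exponent in Theorem \ref{linear_theorem} comes from the following estimate.

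\begin{lemma}\label{cosine_lemma}
For every integer $k$, $\sum_{x\in\zed^d}\big(1-\cos2\pi k\xi(x)\big)\gg|k|$.
\end{lemma}

\begin{proof}
We may assume that $k\geq1$. By \eqref{xi_asymptotic}, there is an open cone about the first coordinate axis in which $c_1|x|^{-d}\leq\xi(x)\leq c_2|x|^{-d}$ for large $|x|$, with $c_1,c_2>0$. Let $r=Ck^{1/d}$ with $C=C(d)$ large. The cone contains $\gg k$ lattice points with $r\leq|x|\leq2r$, and each of them satisfies $c_1(2C)^{-d}\leq k\xi(x)\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear_theorem}]
Put $\epsilon=2d-1-\E[X]$, which is nonnegative by Lemma \ref{conservation}. Let $n$ be even. Define $f_n=2d-1-\sigma_n$ on $Q_n$ and $f_n=0$ elsewhere. Define $\lambda_n=-\Delta u_n\geq0$ outside $Q_n$ and $\lambda_n=0$ on $Q_n$, so that $\lambda_n$ records the sand which leaves the box. Then
\[
\eta\one_{Q_n}=f_n-\lambda_n-\Delta u_n .
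\]
Since $u_n$ is integer-valued and finitely supported, \eqref{xi_properties} gives
\begin{equation}\label{congruence}
\xi*(\eta\one_{Q_n})\equiv\xi*f_n-\xi*\lambda_n\pmod 1.
\end{equation}

By Lemma \ref{box_lemma}, $\E[\|f_n\|_1]=(\epsilon+o(1))|Q_n|$ and $\E[\|\lambda_n\|_1]=o(n^d)$. Also $\|\xi*f_n\|_2^2\leq\|f_n\|_2^2\leq(2d-1)\|f_n\|_1$. Averaging over $Q_{n/2}$, we find a deterministic site $x_n\in Q_{n/2}$ with
\[
\E\big[(\xi*f_n)(x_n)^2\big]\leq 2^d(2d-1)\epsilon+o(1).
\]
The support of $\lambda_n$ is at distance at least $n/2$ from $x_n$, so \eqref{xi_asymptotic} gives
\[
\E\big[|(\xi*\lambda_n)(x_n)|\big]\ll n^{-d}\,\E[\|\lambda_n\|_1]=o(1).
\]
Let $Y_n=(\xi*(\eta\one_{Q_n}))(x_n)$. By \eqref{congruence} and the inequality $\cos2\pi(a-b)\geq1-2\pi^2a^2-2\pi|b|$, there is $C=C(d)$ with
\[
\E[\cos2\pi Y_n]\geq1-C\epsilon-o(1).
\]
By independence, the left side is at most
\[
\prod_{y\in Q_n}|\varphi(\xi(x_n-y))|\leq\prod_{x\in Q_{n/2}}|\varphi(\xi(x))|.
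\]
Let $n\to\infty$, and use $|\varphi|\leq\exp(-\frac12(1-|\varphi|^2))$ and $|\varphi(t)|^2=\E[\cos2\pi t(X-X')]$. Lemma \ref{cosine_lemma} yields, for some $c=c(d)>0$,
\[
1-C\epsilon\leq\exp\Big(-\tfrac12\,\E\Big[\sum_{x}\big(1-\cos2\pi(X-X')\xi(x)\big)\Big]\Big)\leq e^{-c\,\E[|X-X'|]}.
\]
Since $\E[|X-X'|]\leq2\E[X]\leq4d$, it follows that $\epsilon\gg\E[|X-X'|]$.
\end{proof}

\section{Contact points}\label{contact_section}
Let $\ell\geq2$ be an integer and let $a>0$. A site $x$ is an \emph{$(\ell,a)$-contact point} of $\sigma$ if there exist a supersolution $u$ on $Q_\ell(x)$ and a slope $p\in\bR^d$ such that $\max_j\|p_j\|_{\bR/\zed}\geq a$ and
\begin{equation}\label{contact}
u(y)\geq u(x)+p\cdot(y-x)-\ell^{-3d}\qquad\text{for all }y\in Q_\ell(x).
\end{equation}
Here $u$ may be any supersolution, not only the odometer. The property therefore depends only on the heights in $Q_\ell(x)$, and it persists when heights are lowered. For an i.i.d.~sandpile, let $P(\ell,a)$ be the probability that a given site is an $(\ell,a)$-contact point. This is nonincreasing in $a$. Set
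\[
K=3d+10,\qquad A=2dK^2.
\]

\subsection{Passage between scales}
The next lemma is deterministic.

\begin{lemma}\label{cascade_lemma}
Let $\ell$ be sufficiently large in terms of $d$, let $L=\ell^K$, and let $a>0$. If $0$ is an $(L,a+1/\ell)$-contact point, then $Q_L$ contains $2K$ sites $z$ which are $(\ell,a)$-contact points and whose boxes $Q_\ell(z)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $u$ and $p$ witness the contact at $0$. After permuting coordinates, assume that $\|p_d\|_{\bR/\zed}\geq a+1/\ell$. Write $y=(y_1,y')$ with $y'=(y_2,\dots,y_d)$, and define
\[
\kappa=\ell^{-3d-3},\qquad\kappa'=\ell^{-3d-11},\qquad\Psi(y)=\kappa y_1^2+\kappa'|y'|^2,
\]
\[
F(y)=u(y)-u(0)-p\cdot y+\Psi(y).
\]
Then $F(0)=0$ and $F\geq\Psi-1$ on $Q_L$. For each real $t\in[0,\ell^2]$, choose a point $z=z(t)$ which minimizes $F(y)-ty_1$ over $Q_L$.

We first locate $z$. Comparison with $y=0$ gives $\Psi(z)-tz_1\leq1$, so
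\[
\kappa\Big(z_1-\frac t{2\kappa}\Big)^2+\kappa'|z'|^2\leq1+\frac{t^2}{4\kappa}\leq\frac{\ell^4}{\kappa}.
\]
Hence
\begin{equation}\label{location}
|z_1|\leq2\ell^{3d+5},\qquad|z'|\leq\ell^{3d+9},
\end{equation}
and in particular $Q_{\ell}(z)\subset Q_L$.

Next we check that $z$ is an $(\ell,a)$-contact point. Put $\tilde p=p+te_1-\nabla\Psi(z)$. As $\Psi$ is a quadratic form, minimality of $z$ says that
\[
u(y)\geq u(z)+\tilde p\cdot(y-z)-\Psi(y-z),\qquad y\in Q_L.
\]
For $y\in Q_\ell(z)$ we have $\Psi(y-z)\leq d\kappa\ell^2\leq\ell^{-3d}$. Since $d\geq2$, the term $te_1$ does not affect the last coordinate of $\tilde p$, and \eqref{location} gives $|\tilde p_d-p_d|=2\kappa'|z_d|\leq2\ell^{-2}\leq1/\ell$. Thus $\|\tilde p_d\|_{\bR/\zed}\geq a$, as required.

It remains to show that $z_1(t)$ takes many values. For $j\geq2$, minimality gives $\partial_j^2u(z)\geq-2\kappa'>-1$, and so $\partial_j^2u(z)\geq0$ by integrality. It follows from \eqref{supersolution} that $\partial_1^2u(z)\leq\eta(z)\leq2d-1$, whence $\partial_1^2F(z)\leq2d$. Now suppose that $z_1(t')=z_1(t)$. Both $z(t')$ and $z=z(t)$ minimize $F$ on the same slice $\{y\in Q_L:y_1=z_1\}$, so $z$ is also a minimizer for the parameter $t'$. Consequently
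\[
F(z)-F(z-e_1)\leq t'\leq F(z+e_1)-F(z),
\]
which confines $t'$ to an interval of length at most $2d$. Therefore $z_1(t)$ takes at least $\ell^2/(2d)$ distinct integer values as $t$ ranges over $[0,\ell^2]$. When $\ell$ is large, we can select $2K$ of these values which differ pairwise by more than $2\ell$.
\end{proof}

\subsection{A finite criterion for explosion}

\begin{proposition}\label{criterion}
There is $\ell_*=\ell_*(d)$ with the following property. If an i.i.d.~sandpile has $\Prob(X\geq2d)>0$, and
\[
P\Big(\ell,\frac1{4d}\Big)\leq\ell^{-A}
\]
for some integer $\ell\geq\ell_*$, then it explodes almost surely.
\end{proposition}

\begin{proof}
Set $\ell_0=\ell$ and $a_0=\frac1{4d}$, and define $\ell_{n+1}=\ell_n^K$ and $a_{n+1}=a_n+1/\ell_n$. If $\ell_*$ is large then $a_n\leq\frac1{2d}$ for all $n$. Contact events in disjoint boxes are independent, so Lemma \ref{cascade_lemma} and a union bound give
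\[
P(\ell_{n+1},a_{n+1})\leq\big(|Q_{\ell_{n+1}}|\,P(\ell_n,a_n)\big)^{2K}\leq\big(\ell_{n+1}^{2d}\,P(\ell_n,a_n)\big)^{2K}.
\]
If $P(\ell_n,a_n)\leq\ell_n^{-A}=\ell_{n+1}^{-2dK}$, then the right side is at most $\ell_{n+1}^{-4dK(K-1)}\leq\ell_{n+1}^{-A}$. By induction, $P(\ell_n,\frac1{2d})\leq\ell_n^{-A}$ for every $n\geq0$.

Let $E_1$ be the event that, for every $n\geq0$, the box $Q_{\ell_{n+2}}$ contains no $(\ell_n,\frac1{2d})$-contact point. Then
\[
\Prob(E_1^c)\leq\sum_{n\geq0}(3\ell_{n+2})^d\,\ell_n^{-A}=3^d\sum_{n\geq0}\ell_n^{-dK^2}<1.
\]
Put $R=\ell_1$, and let $E_2$ be the event that $\sigma\geq2d$ throughout $Q_R$. Both events are increasing and have positive probability, so $\Prob(E_1\cap E_2)>0$ by Harris' inequality. By ergodicity, it suffices to show that $\sigma$ explodes on $E_1\cap E_2$.

Suppose instead that $\sigma\in E_1\cap E_2$ stabilizes, with odometer $u\geq0$. The function
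\[
\Phi(y)=\tfrac12\sqrt{R^2+|y|^2}
\]
is convex on $\bR^d$, and its Hessian at $y$ has norm at most $\frac12(R^2+|y|^2)^{-1/2}$. Since $u+\Phi$ tends to infinity, it attains its minimum over $\zed^d$ at some site $x$. For each $i$,
\[
\partial_i^2u(x)\geq-\partial_i^2\Phi(x)\geq-\frac1{2R}>-1,
\]
so $\partial_i^2u(x)\geq0$. By \eqref{supersolution}, $\eta(x)\geq0$. On $E_2$ this forces $x\notin Q_R$, and hence $\ell_{n+1}<\|x\|_\infty\leq\ell_{n+2}$ for some $n\geq0$.

Let $p=-\nabla\Phi(x)$. As $|x|\geq R$, we have $\frac1{2\sqrt2}\leq|p|<\frac12$, and therefore
\[
\max_j\|p_j\|_{\bR/\zed}=\max_j|p_j|\geq\frac1{2\sqrt{2d}}\geq\frac1{2d}.
\]
On the convex hull of $Q_{\ell_n}(x)$, the Hessian of $\Phi$ has norm at most $1/\ell_{n+1}$. Thus, for $y\in Q_{\ell_n}(x)$,
\[
u(y)-u(x)\geq\Phi(x)-\Phi(y)\geq p\cdot(y-x)-\frac{d\ell_n^2}{\ell_{n+1}}\geq p\cdot(y-x)-\ell_n^{-3d}.
\]
So $x$ is an $(\ell_n,\frac1{2d})$-contact point in $Q_{\ell_{n+2}}$, contrary to $E_1$.
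\end{proof}

\subsection{The initial scale}
In \emph{modified bootstrap percolation} on $\zed^m$, occupied sites remain occupied, and at each step a vacant site becomes occupied if it has an occupied neighbor in each of the $m$ coordinate directions. We quote a theorem of Schonmann.

\begin{theorem}[\cite{S92}, Theorem 3.1]\label{schonmann}
Let $m\geq1$, and let the sites of $\zed^m$ be initially occupied independently with probability $s>0$. There are $C,\gamma>0$, depending on $m$ and $s$, such that in modified bootstrap percolation the origin is vacant at time $t$ with probability at most $Ce^{-\gamma t}$.
\end{theorem}

For $m=1$, which is the only case needed for the square lattice, the probability is simply $(1-s)^{2t+1}$.

\begin{lemma}\label{initial_lemma}
Let $\ell\geq4d$. Suppose that $\sigma\geq d$ on $Q_\ell$ and that $0$ is an $(\ell,\frac1{4d})$-contact point. Then for some $j$, the origin is vacant at time $\ell-1$ in modified bootstrap percolation on the hyperplane $\{y_j=0\}\cong\zed^{d-1}$, started from the sites where $\sigma\geq2d-1$.
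\end{lemma}

\begin{proof}
Take $u$ and $p$ as in \eqref{contact}, say with $\|p_d\|_{\bR/\zed}\geq\frac1{4d}$. The $d$ intervals $[\ell^{-3k-2},2\ell^{-3k}]$, $1\leq k\leq d$, are disjoint and lie below $\frac1{4d}$. Hence one of them contains none of the numbers $\|p_i\|_{\bR/\zed}$. Write it as $[\delta\ell^{-2},2\delta]$, where $\delta\geq\ell^{-3d}$. Call the direction $i$ \emph{flat} if $\|p_i\|_{\bR/\zed}<\delta\ell^{-2}$ and \emph{steep} if $\|p_i\|_{\bR/\zed}>2\delta$. The direction $d$ is steep.

For flat $i$, let $m_i$ be the integer nearest to $p_i$. The function
\[
g(y)=u(y)-u(0)-\sum_{i\text{ flat}}m_iy_i
\]
is integer-valued, has the same second differences as $u$, and by \eqref{contact} satisfies
\begin{equation}\label{g_bound}
g(y)\geq\sum_{i\text{ steep}}p_iy_i-2\delta,\qquad y\in Q_\ell.
\end{equation}
Let $Z$ be the set of $y\in Q_\ell$ such that $g(y)=0$ and $y_i=0$ for all steep $i$. Then $0\in Z\subset\{y_d=0\}$.

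Fix $y\in Z\cap Q_{\ell-1}$. If $i$ is steep, then \eqref{g_bound} gives $g(y\pm e_i)\geq\lceil\pm p_i\rceil$, so $\partial_i^2u(y)\geq1$. If $i$ is flat, then $g(y\pm e_i)\geq0$, so $\partial_i^2u(y)\geq0$, with equality only if both of $y\pm e_i$ belong to $Z$. Now \eqref{supersolution} has two consequences. First, $\eta(y)\geq1$, so $y$ is initially vacant. Second, since $\eta(y)\leq d-1$, some second difference vanishes, so there is $i<d$ with $y+e_i,\,y-e_i\in Z$.

By induction on $t\leq\ell-1$, every site of $Z\cap Q_{\ell-1-t}$ is vacant at time $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polluted_theorem}]
By Lemma \ref{initial_lemma}, Theorem \ref{schonmann} and monotonicity in the initial density,
\[
P\Big(\ell,\frac1{4d}\Big)\leq(2\ell+1)^dq+dCe^{-\gamma(\ell-1)},
\]
where $C$ and $\gamma$ depend only on $d$ and $s$. Choose $\ell\geq\max(\ell_*,4d)$ so that the second term is at most $\frac12\ell^{-A}$, and set $q=\frac12(2\ell+1)^{-d}\ell^{-A}$. Proposition \ref{criterion} then applies.

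When $d=2$, the second term may be replaced by $2(1-s)^{2\ell-1}$, which is at most $2e^{-\sqrt\ell}$ for $\ell\geq s^{-2}$. So we may take $\ell=\lceil C's^{-2}\rceil$ with $C'$ absolute, and then $q\gg s^{2A+4}$.
\end{proof}

\section{Proof of Theorem \ref{gap_theorem}}\label{gap_section}
If $\Prob(X\geq2d)=0$, the sandpile is stable. Conversely, suppose that it stabilizes almost surely, and put $\epsilon=2d-1-\E[X]\geq0$. By Jensen's inequality and Theorem \ref{linear_theorem},
\[
\Prob(X\neq2d-1)\leq\E\big[|X-(2d-1)|\big]\leq\epsilon+\E\big[|X-X'|\big]\leq(1+c_d^{-1})\,\epsilon.
\]
Define
\[
\epsilon_d=\frac{\min\big(\frac12,\,q(d,\frac12)\big)}{1+c_d^{-1}}.
\]
If $\epsilon<\epsilon_d$, then the first two hypotheses of Theorem \ref{polluted_theorem} hold with $s=\frac12$. The third must therefore fail, that is, $\Prob(X\geq2d)=0$. \qed

\section{The sandpile group and the Poisson threshold}\label{poisson_section}
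In this section $d=2$, $\Lambda=Q_n$ and $N=|\Lambda|$. Asymptotic notation refers to $n\to\infty$, and $H$ denotes Shannon entropy with natural logarithms. Let $\Delta_\Lambda$ be the submatrix of $\Delta$ indexed by $\Lambda$. The \emph{sandpile group} is $\sG=\zed^\Lambda/\Delta_\Lambda\zed^\Lambda$. Its order $\det\Delta_\Lambda$ is the number of spanning trees of the wired box, in which all sites outside $\Lambda$ are identified to one vertex. It is classical (see \cite{BP93}) that $\log|\sG|=(\fh+o(1))N$, where
\[
\fh=\int_{(\bR/\zed)^2}\log(4-2\cos2\pi t_1-2\cos2\pi t_2)\,dt=1.16624\ldots
\]
is $4/\pi$ times Catalan's constant. Write $[\sigma]$ for the class of $\sigma|_\Lambda$ in $\sG$. Toppling a site of $\Lambda$ does not change this class.

\subsection{Entropy of the class}
We use the two-variable form of Szeg\H{o}'s theorem, due to Helson and Lowdenslager.

\begin{theorem}[\cite{HL58}, Theorem 1]\label{szego}
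Let $W\geq0$ be integrable on $(\bR/\zed)^2$. Then
\[
\inf_f\int|1+f|^2\,W=\exp\int\log W,
\]
where $f$ ranges over trigonometric polynomials whose frequencies strictly precede $0$ in the lexicographic order on $\zed^2$.
\end{theorem}

Let $\theta(t)=\sum_{k\in\zed}e^{-tk^2}$. By Poisson summation, $\sum_ke^{-t(k+b)^2}\leq\theta(t)$ for all real $b$.

\begin{lemma}\label{gaussian_lemma}
For fixed $\beta>0$, uniformly in $w\in\bR^\Lambda$,
\[
\sum_{\chi\in\Delta_\Lambda^{-1}\zed^\Lambda}e^{-\beta|\chi-w|^2}\leq\big(\theta(\beta e^{-2\fh})+o(1)\big)^N.
\]
\end{lemma}

\begin{proof}
Apply Gram--Schmidt orthogonalization to the columns $(b_x)_{x\in\Lambda}$ of $\Delta_\Lambda$ in lexicographic order, obtaining orthogonal vectors $b_x^*$. The numbers $v_x=\langle\chi,b_x\rangle$ range independently over $\zed$, and
\[
|\chi-w|^2=\sum_{x\in\Lambda}\frac{\langle\chi-w,b_x^*\rangle^2}{|b_x^*|^2}.
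\]
Here $\langle\chi-w,b_x^*\rangle-v_x$ depends only on $w$ and on the $v_z$ with $z$ preceding $x$. Summing over the $v_x$ in reverse order bounds the sum in the lemma by $\prod_x\theta(\beta/|b_x^*|^2)$.

The length $|b_x^*|$ is the distance from $b_x$ to the span of the preceding columns, and is always at most $\sqrt{20}$. Fix $\delta>0$, and apply Theorem \ref{szego} to $W=(4-2\cos2\pi t_1-2\cos2\pi t_2)^2$. By Parseval's identity, and taking real parts, there is a real function $g$, supported on finitely many sites preceding $0$, with $\|\Delta(\delta_0+g)\|_2\leq e^{\fh}+\delta$. Translating $g$ shows that $|b_x^*|\leq e^{\fh}+\delta$ for all $x$ outside a boundary layer whose width depends only on $\delta$. This layer has $o(N)$ sites. Since $\theta$ is continuous and decreasing and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{entropy_proposition}
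If $\sigma$ is i.i.d.~Poisson with mean $\rho>0$, then
\[
H([\sigma])\geq(\fh-D(\rho)-o(1))N,\quad\text{where}\quad D(\rho)=e^{-3\rho}\sqrt{\frac{27\rho}{\pi}}+\log\theta\big(27\rho e^{-2\fh}\big).
\]
\end{proposition}

\begin{proof}
The characters of $\sG$ are indexed by $\Delta_\Lambda^{-1}\zed^\Lambda/\zed^\Lambda$. By Jensen's inequality and Parseval's identity,
\begin{equation}\label{collision}
e^{-H([\sigma])}\leq\sum_{g\in\sG}\Prob([\sigma]=g)^2=\frac1{|\sG|}\sum_{\chi\in\Delta_\Lambda^{-1}\zed^\Lambda/\zed^\Lambda}\;\prod_{x\in\Lambda}|\varphi(\chi_x)|^2.
\end{equation}
For the Poisson law, $|\varphi(t)|^2=\exp(-4\rho\sin^2\pi t)$. Put $\beta=27\rho$. For $|t|\leq\frac13$, concavity of the sine gives $\sin^2\pi t\geq\frac{27}4t^2$, so $|\varphi(t)|^2\leq e^{-\beta t^2}$. For $\frac13\leq|t|\leq\frac12$ we have $|\varphi(t)|^2\leq e^{-3\rho}$. Hence, for all real $t$,
\[
|\varphi(t)|^2\leq\int\sum_{k\in\zed}e^{-\beta(t+k-w)^2}\,d\mu(w),
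\]
where $\mu$ is a unit point mass at $0$ plus $e^{-3\rho}\sqrt{\beta/\pi}$ times Lebesgue measure on $[0,1]$. It follows that the sum over $\chi$ in \eqref{collision} is at most
\[
\int\sum_{\chi\in\Delta_\Lambda^{-1}\zed^\Lambda}e^{-\beta|\chi-w|^2}\,d\mu^{\otimes\Lambda}(w).
\]
Now apply Lemma \ref{gaussian_lemma}, and use $\log\mu(\bR)\leq e^{-3\rho}\sqrt{\beta/\pi}$.
\end{proof}

Since $e^{-2\fh}=0.09705\ldots$, evaluating the two terms of $D$ gives
\begin{equation}\label{numerics}
\begin{aligned}
D(9/4)&<0.0052+0.0056<0.011,\\
D(2.005)&<0.0102+0.0105<0.021.
\end{aligned}
\end{equation}
By monotonicity, it suffices to prove Theorem \ref{poisson_theorem} for these two values of $\rho$.

\subsection{Proof of the upper bound}
We use Gibbs' inequality: if $Y$ takes values in a finite set $S$ and $V:S\to\bR$, then
\begin{equation}\label{gibbs}
H(Y)\leq\E[V(Y)]+\log\sum_{y\in S}e^{-V(y)}.
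\end{equation}

\begin{proof}[Proof of Theorem \ref{poisson_theorem}, upper bound]
Suppose that the Poisson sandpile of mean $9/4$ stabilizes. Apply \eqref{gibbs} to each $3-\sigma_n(x)\in\{0,1,2,3\}$ with $V(k)=k\log2$. By Lemma \ref{box_lemma}, the expectations of these variables sum to $(\frac34+o(1))N$. Since $\sigma_n$ determines $[\sigma]$,
\[
H([\sigma])\leq\sum_{x\in\Lambda}H(\sigma_n(x))\leq\Big(\frac34\log2+\log\frac{15}8+o(1)\Big)N.
\]
The constant on the right is less than $1.149$. By \eqref{numerics}, $\fh-D(9/4)>1.155$. This contradicts Proposition \ref{entropy_proposition}.
\end{proof}

\subsection{Proof of the lower bound}
A stable sandpile $\tau$ on $\Lambda$ is \emph{recurrent} if and only if every nonempty $S\subset\Lambda$ contains a site $x$ with at most $\tau(x)$ neighbors in $S$ \cite{D90,HLMPPW08}. Its \emph{level} is its total mass minus the number of edges with both endpoints in $\Lambda$, so that
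\[
\lev(\tau)=\sum_{x\in\Lambda}\tau(x)-(2+o(1))N.
\]
Fix an ordering of the edges of the wired box. For a spanning tree $T$, let $\ext(T)$ count the edges $e\notin T$ which are smallest in the unique cycle of $T\cup\{e\}$. We quote three results about the uniform spanning tree $T$ of the wired box.
\begin{enumerate}
\item[(a)] The number of recurrent sandpiles of level $k$ equals the number of spanning trees with $\ext=k$ (Merino \cite{M97}).
\item[(b)] If $f_1,\dots,f_m$ are nonnegative decreasing functions of $T$ which depend on pairwise disjoint sets of edges, then $\E[\prod_if_i]\leq\prod_i\E[f_i]$ (Feder and Mihail \cite{FM92}; see \cite[Section 4.2]{LP16}).
\item[(c)] As the distance from a unit square to the boundary tends to infinity, the probability that three specified sides of the square lie in $T$ tends to $p_0=\frac2{\pi^2}(1-\frac2\pi)>0.0736$. By planar duality, this is one quarter of the leaf probability computed by Burton and Pemantle \cite{BP93}.
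\end{enumerate}

\begin{lemma}\label{level_lemma}
We have
\[
\log\sum_{\tau\text{ recurrent}}6^{-\lev(\tau)}\leq\Big(\fh-\frac5{12}p_0+o(1)\Big)N.
\]
\end{lemma}

\begin{proof}
Order the edges by the vertical coordinates of their midpoints, breaking ties arbitrarily. Color the unit squares with corners in $\Lambda$ as a checkerboard. There are $(\frac12+o(1))N$ black squares, and no two share an edge. For a black square $S$, let $I_S$ indicate that its left, top and right sides lie in $T$. In that case its bottom side is counted by $\ext(T)$. Hence, by (a) and (b),
\[
\frac1{|\sG|}\sum_\tau6^{-\lev(\tau)}=\E\big[6^{-\ext(T)}\big]\leq\E\Big[\prod_S\Big(1-\frac56I_S\Big)\Big]\leq\exp\Big(-\frac56\sum_S\E[I_S]\Big).
\]
The claim follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson_theorem}, lower bound]
Suppose that the Poisson sandpile of mean $2.005$ explodes. Let $U=\{x\in\Lambda:u_n(x)=0\}$. By Lemma \ref{box_lemma}, $\E[|U|]=o(N)$, and so $H(U)=o(N)$ by subadditivity and concavity of entropy.

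Let $\tau$ be the result of stabilizing $\sigma+4\cdot\one_U$ in $\Lambda$. Every site of $\Lambda$ topples in this process: the sites of $U$ are initially unstable, and the others topple by monotonicity. Given a nonempty $S\subset\Lambda$, consider the site of $S$ whose last toppling comes earliest. It afterwards receives a grain from each of its neighbors in $S$. Thus $\tau$ is recurrent. Stabilization does not increase the mass in $\Lambda$, so
\[
\E[\lev(\tau)]\leq(0.005+o(1))N.
\]
The pair $(\tau,U)$ determines $[\sigma]$. Applying \eqref{gibbs} with $V=(\log6)\lev$, followed by Lemma \ref{level_lemma}, we obtain
\[
H([\sigma])\leq H(\tau)+H(U)\leq\Big(\fh-\frac5{12}p_0+0.005\log6+o(1)\Big)N.
\]
Proposition \ref{entropy_proposition} now gives
\[
D(2.005)\geq\frac5{12}p_0-0.005\log6>0.0216,
\]
which contradicts \eqref{numerics}.
\end{proof}

\end{document}
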